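# Hard X-ray photon–photon elastic scattering in an electron gas: complete amplitude and optimal cross section

Claude

*Autonomous unpublished manuscript*

## Abstract

We calculate the elastic scattering of two photons in an electron gas without dropping any one-loop diagram. For arbitrary energies, directions and polarizations, the contribution of the Fermi sea reduces exactly to three Lindhard-type integrals with explicit weights. The vertices needed for screening reduce in the same way. Martoňák and Tosatti found a cross section which, at fixed angle, falls as $\Omega^{-6}$ above the keV range. We show that it falls only as $\Omega^{-4}$ when the photons meet head-on and differ in frequency by the Compton backscattering shift. We obtain the coefficient and show that, to leading order, no other geometry or polarization exceeds it. Sum rules show that the $\Omega^{-4}$ law survives Coulomb correlations as a lower bound. For potassium at 20 keV the gain is a factor of about 130, in addition to a factor of 16 which corrects the earlier normalization.

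## 1. Introduction

The scattering of light by light in vacuum has been understood since the work of Karplus and Neuman [1], but it is extremely weak far below the pair threshold. A recent X-ray search, which improved on its predecessors by ten orders of magnitude, set a limit $7\times10^4$ times the QED value [2].

Free electrons provide a much stronger coupling, as was recognized for classical plasmas in the 1960s [3]. Martoňák and Tosatti [4] studied the degenerate electron gas of a metal. From the diagrams with two $A^2$ vertices, screened in the random phase approximation (RPA), they obtained a cross section which peaks at photon wavevectors near $k_F$ and then decreases as $\Omega^{-6}$. They evaluated the square diagrams for forward scattering only, and assumed the triangle diagrams to be negligible.

Later work has addressed other parts of the problem. Brandt, Frenkel and Taylor [5] wrote the thermal four-photon amplitude as a sum of 24 electron forward-scattering diagrams and studied it at high temperature. General expressions for nonlinear response tensors are collected by Melrose [6]. Malkin and Fisch [7] found the four-photon coupling of a cold classical plasma in compact form, including the relativistic mass variation but not recoil, spin or Fermi motion. Recoil resonances are familiar in the nonlinear spectroscopy of cold atoms [8], and occur in three-wave decay in a quantum plasma [9].

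Here we ask what the complete amplitude is, and how large it can be made at high photon energy. The first question has a short exact answer, Eq. (6). The answer to the second, Eq. (16), exceeds the result of Ref. [4] by two powers of the energy. The reason is kinematic. For one particular detuning, the two-photon conservation laws reproduce the Compton relation at every angle, so that the exchanged electron–hole pair is always resonant.

Section 2 fixes the notation, and Section 3 gives the amplitude. Section 4 finds the optimal collision. Section 5 treats Coulomb correlations beyond the RPA, and Section 6 discusses magnitudes and observability. The longer calculations are in the Appendix.

## 2. Scattering processes and kinematics

We set $\hbar=c=1$, $e^2=4\pi\alpha$ and $r_e=\alpha/m$. The medium is a zero-temperature gas of Dirac electrons in a neutralizing background, with

$$n=\frac{k_F^3}{3\pi^2},\qquad \omega_p^2=\frac{e^2n}{m},\qquad v=\frac{k_F}{m}.$$

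Its rest frame will be called the laboratory. As in Ref. [4], the external photons are treated as free, their energies being far above $\omega_p$, and the gas is left in its ground state.

Photons $k_1,k_2$, with laboratory frequencies $\Omega_1,\Omega_2$, scatter into $k_1',k_2'$. We put $k_3=-k_1'$ and $k_4=-k_2'$. A *channel* is one of the three divisions $(ab|cd)$ of the photons into two pairs. It carries the four-momentum $Q=k_a+k_b$, with laboratory components $(\omega,\mathbf q)$. The three values of $Q^2$ are

$$s=4k^2,\qquad t=-4k^2\sin^2\frac\beta2,\qquad u=-4k^2\cos^2\frac\beta2 . \tag{1}$$

Here $k$ is the photon energy and $\beta$ the scattering angle, $0<\beta<\pi$, in the centre-of-mass frame of the photons. The cross section per unit solid angle in that frame is

$$\frac{d\sigma}{do}=\frac{|M|^2}{256\pi^2k^2}. \tag{2}$$

For opposite wavevectors this is the definition used in Ref. [4].

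Within the RPA,

$$M=M_{\rm vac}+M_{\rm loop}+M_{\rm scr}. \tag{3}$$

The first term is the known vacuum amplitude [1,10]. The second is the change of the electron loop due to the Fermi sea. The bubbles, triangles and squares of the nonrelativistic theory are all of order $e^4$ and are all contained in it. The third term describes the exchange of a screened photon, including the plasmon, between two electron loops.

## 3. The complete amplitude: three bubbles

The simplification comes from choosing a separate gauge for each electron of the sea, namely the one customary in deriving the Klein–Nishina formula. For an electron of four-momentum $p$, replace each polarization vector by

$$\epsilon_a-k_a\,\frac{\epsilon_a\cdot p}{k_a\cdot p}.$$

In the rest frame of that electron this is a spatial unit vector $\mathbf E_a$. Let $\mathbf n_a$ be the direction of propagation in the same frame, and let $\mathbf B_a=\mathbf n_a\times\mathbf E_a$. For the pair $ab$ define

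$$
\begin{aligned}
g&=\mathbf E_a\cdot\mathbf E_b, & h&=\mathbf E_a\cdot\mathbf B_b+\mathbf E_b\cdot\mathbf B_a,\\
\tilde g&=\mathbf B_a\cdot\mathbf B_b, & \mathbf j&=\mathbf E_a\times\mathbf B_b+\mathbf E_b\times\mathbf B_a .
\end{aligned}
$$

Primes will denote the same quantities for the pair $cd$. The weight of the channel is

$$w(p)=gg'-\frac{Q^2}{16m^2}R,\qquad R=\mathbf j\cdot\mathbf j'+hh'-2g\tilde g'-2\tilde g g' . \tag{4}$$

Clearly $|gg'|\le1$ and $|R|\le12$. These bounds and the formulas below also hold for elliptical polarizations, with the outgoing vectors complex conjugated.

With $f(p)=\theta(p^0)\theta(k_F-|\mathbf p|)$ and $D=Q^2+2p\cdot Q$, we write

$$\int_p=\int\frac{d^3p\,f(p)}{(2\pi)^3\,2p^0},\qquad G_p(Q)=\mathrm P\frac1D-i\pi\,[1-f(p+Q)]\,\delta(D). \tag{5}$$

The calculation in the Appendix then gives

$$\boxed{\,M_{\rm loop}=-8e^4\sum_{\rm channels}\int_p w(p)\,\big[G_p(Q)+G_p(-Q)\big]\,} \tag{6}$$

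No expansion in $v$, $k/m$ or $k/k_F$ has been made. The screening term is

$$M_{\rm scr}=-e^6\sum_{\rm channels}V^\mu_{ab}\,\mathcal D_{\mu\nu}(Q)\,V^\nu_{cd}, \tag{7}$$

$$V^\mu_{ab}=\int_p\sum_\pm G_p(\pm Q)\left[4g\,(2p\pm Q)^\mu+\frac{Q^2}{m}\tau^\mu\right]. \tag{8}$$

The four-vector $\tau$ has components $(g+\tilde g,\mathbf j)$ in the rest frame of $p$. The function $i\mathcal D_{\mu\nu}$ is the known RPA photon propagator [11]. In Coulomb gauge $\mathcal D_{00}=1/(q^2\varepsilon_L)$, where $\varepsilon_L$ is the longitudinal dielectric function.

Equation (6) settles the role of the triangles and squares. Together with all spin and relativistic effects, they do only two things to the bubble diagrams. They make the denominators covariant, and they change the polarization factor by $O(v+|Q^2|/m^2)$.

Three limits serve as checks.

**Compton scattering.** Let $c,d$ be the photons $a,b$ reversed, and put $D=0$. Then $8e^4w$ must be the spin-summed square of the Compton amplitude. For scattering through an angle $\theta$, with polarizations normal to the plane, we have $g=1$, $h=0$, $\tilde g=\cos\theta$ and $\mathbf j=\mathbf n_a+\mathbf n_b$. Hence $R=2(1-\cos\theta)$ and

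$$8w=2\left(\frac{\Omega}{\Omega'}+\frac{\Omega'}{\Omega}+2\right),$$

which is the Klein–Nishina value [10].

**Cold classical plasma.** For electrons at rest, and with recoil neglected, Eqs. (6)–(8) give

$$M_{\rm loop}+M_{\rm scr}=-\frac{e^4n}{m^3}\sum_{\rm channels}gg'\left[\frac{q^2}{\omega^2-\omega_p^2}-1\right].$$

This is the coupling of Malkin and Fisch [7].

**Nonrelativistic gas.** For $v\ll1$ and $|\omega|\ll q\ll m$, the quantity $8m^2\int_p[G_p(Q)+G_p(-Q)]$ becomes the time-ordered Lindhard function $\chi_0$, and $V^0$ becomes $g\chi_0/m$. Such a channel contributes

$$-\frac{e^4}{m^2}\,gg'\,\frac{\chi_0(q,\omega)}{1-e^2\chi_0(q,\omega)/q^2}. \tag{9}$$

This is the plasmon-exchange amplitude of Ref. [4] multiplied by four. The factor arises because each $\mathbf A\cdot\mathbf A$ vertex can be contracted with its two photons in two ways, and the Compton check confirms it. The second-order cross sections of Ref. [4] should therefore be multiplied by 16. In particular, for opposite wavevectors, normal polarizations and $k_F\ll k\ll m$,

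$$\frac{d\sigma}{do}=\frac{16\,\alpha^2r_e^2}{9\pi^2\sin^4\beta}\left(\frac{k_F}{k}\right)^6 . \tag{10}$$

## 4. High-energy scattering processes: the Compton-matched collision

We now fix $k$ and $\beta$, and maximize $|M_{\rm loop}|$ over everything else. The free variables are the laboratory frequencies, the crossing angle, the azimuth and the four polarizations. We assume $v\ll1$, $s\le m^2$ and $|t|,|u|>4k_F^2$.

The $s$ channel is unimportant. Since $(p\cdot Q)^2\ge m^2s$, we have

$$|G_p(Q)+G_p(-Q)|\le \frac{2}{4m^2-s},$$

so this channel contributes $O(\alpha^2v^3)$. The other two are evaluated in the Appendix, with the result

$$M_{\rm loop}=-\frac{4\alpha^2k_F^2}{m}\sum_{t,u}\frac1q\Big\{w_0\,[z(x_+)+z(x_-)]+O\big(v\ln\tfrac1v\big)\Big\}+O(\alpha^2v^3). \tag{11}$$

The error terms are uniform over all geometries and polarizations. Here $w_0$ is the weight for an electron at rest, and

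$$x_\pm=\frac{Q^2\pm2m\omega}{2qk_F},\qquad z(x)=\int_{-1}^{1}\frac{(1-\xi^2)\,d\xi}{x-\xi+i0}. \tag{12}$$

Up to normalization, the imaginary part of $z$ is the Compton profile of the Fermi sphere. The Appendix also shows that

$$|z(x)|\le\pi\min(1,1/|x|), \tag{13}$$

and that $|z|=\pi$ only at $x=0$, where $z=-i\pi$.

**Upper bound.** Because $x_++x_-=Q^2/(qk_F)$, at least one of $|x_\pm|$ is no smaller than $|Q^2|/(2qk_F)$. Using Eq. (13) and $q^2\ge|Q^2|$, we find

$$\frac{|z(x_+)+z(x_-)|}{q}\le\frac{\pi}{\sqrt{|Q^2|}}\left(1+\frac{2k_F}{\sqrt{|Q^2|}}\right).$$

Also $|w_0|\le1+3|Q^2|/4m^2$. Every collision with the given $k$ and $\beta$ therefore satisfies

$$|M_{\rm loop}|\le\frac{4\pi\alpha^2k_F^2}{m}\left(\frac1{\sqrt{|t|}}+\frac1{\sqrt{|u|}}\right)[1+O(\delta)], \tag{14}$$

where

$$\delta=\frac{k_F}{k\sin\beta}+\frac{k^2}{m^2}+v\ln\frac1v .$$

**Attainment.** To reach this bound, both channels must resonate at once. Let $p_0=(m,\mathbf 0)$. For an outgoing photon $k'$ and $Q=k_1-k'$, the condition $x_+=0$ is the Compton relation

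$$k'\cdot(k_1+p_0)=k_1\cdot p_0 .$$

Energy and momentum conservation in the two-photon collision require, for either outgoing photon,

$$k'\cdot(k_1+k_2)=k_1\cdot k_2 .$$

The two conditions give the same frequency in every direction if and only if

$$\frac{k_1+k_2}{k_1\cdot k_2}=\frac{k_1+p_0}{k_1\cdot p_0}.$$

The spatial part of this equation forces the collision to be head-on. Both the spatial and the time part then reduce to

$$\frac1{\Omega_2}-\frac1{\Omega_1}=\frac2m,\qquad\text{that is,}\qquad \Omega_1-\Omega_2=\frac{2k^2}{m}. \tag{15}$$

Photon 2 must thus have the momentum that photon 1 would acquire by backscattering from an electron at rest. We call this collision *Compton-matched*.

Under Eq. (15), $x_+=0$ in both channels at all angles. Moreover $q^2=|Q^2|(1+|Q^2|/4m^2)$ and $z(x_-)=O(\delta)$. For polarizations normal to the scattering plane, $w_0=1+O(k^2/m^2)$. The two channels add in phase, and Eq. (14) becomes an equality. Substituting in Eq. (2), we obtain

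$$\boxed{\ \max\frac{d\sigma}{do}=\frac{\alpha^2r_e^2}{16}\,\frac{1+\sin\beta}{\sin^2\beta}\left(\frac{k_F}{k}\right)^4[1+O(\delta)]\ } \tag{16}$$

Equation (16) is our main result. It is the largest cross section that the one-loop medium amplitude can produce at given $k$ and $\beta$, and one pair of beam energies attains it at all angles. It exceeds Eq. (10) by the factor

$$\frac{9\pi^2}{256}\,\sin^2\beta\,(1+\sin\beta)\left(\frac{k}{k_F}\right)^2 .$$

By Eq. (9), screening changes the matched amplitude by a relative amount of order $\alpha mk_F^2/q^3$. This is negligible for hard X-rays at metallic densities.

The width of the resonance also follows from Eq. (11). For any head-on collision, put $\rho=m(\Omega_1-\Omega_2)/2k^2$. A boost from the centre-of-mass frame gives $\omega=\rho|Q^2|/2m$, so that

$$x_\pm=\frac{(\pm\rho-1)\,|Q^2|}{2qk_F}.$$

The $\Omega^{-6}$ law corresponds to $\rho=0$, far in the tail of a line centred at $\rho=1$. At $\beta=\pi/2$, the cross section retains a fraction $4/\pi^2$ of its maximum when the detuning (15) is missed by $2\sqrt2\,vk$.

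The gain in the exponent is a wide-angle effect. When Eq. (10) is integrated down to $\beta\sim k_F/k$, it is dominated by the smallest angles and is itself of order $k^{-4}$. Matching increases that integral only by a factor of order $\ln(k/k_F)$.

## 5. Coulomb correlations: a sum-rule bound

A resonance of free electrons might be washed out by their interaction, which is not weak in a metal. To examine this, we use the nonrelativistic Hamiltonian of Ref. [4]. We keep the two $A^2$ vertices, as is standard for nonresonant X-ray scattering, and treat the Coulomb interaction exactly.

The screened Lindhard function in Eq. (9) is then replaced by the exact time-ordered density response $\chi$. It satisfies

$$\mathrm{Im}\,\chi=-\pi nS(q,|\omega|),$$

where $S\ge0$ is the dynamic structure factor per electron. For normal polarizations the imaginary parts of the three channels have the same sign, so they cannot cancel.

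Consider a head-on collision with $\beta=\pi/2$. The $t$ and $u$ channels share the values $\omega=(\Omega_1-\Omega_2)/2$ and $q^2=2k^2+\omega^2$, and any pair $0\le\omega<q$ can be realized in this way. Keeping only their imaginary parts, and using $2k^2\le q^2$, we have

$$\frac{d\sigma}{do}\ge\frac{8\,r_e^4k_F^6}{9q^2}\,S(q,\omega)^2. \tag{17}$$

Let $\varepsilon=q^2/2m$, and let $T$ be the kinetic energy per electron of the interacting gas. The moments $\mu_l=\int_0^\infty\omega^lS(q,\omega)\,d\omega$ obey the exact sum rules [12]

$$\mu_0=S(q),\qquad \mu_1=\varepsilon,\qquad \mu_3=\varepsilon\big[\varepsilon^2+4\varepsilon T+\omega_p^2(1-I(q))\big].$$

We need two known properties at large $q$. The potential term $I(q)$ remains bounded [12], and the static structure factor satisfies $S(q)=1+O(q^{-4})$ [13].

The second moment is not known, so we use a polynomial without a quadratic term:

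$$\phi(\omega)=(\omega-\varepsilon)^2(\omega+2\varepsilon)=\omega^3-3\varepsilon^2\omega+2\varepsilon^3 .$$

Its integral against $S$ is

$$C=4\varepsilon^2T+\varepsilon\omega_p^2(1-I(q))+2\varepsilon^3(S(q)-1).$$

For $0<\Delta<\varepsilon$ and every $\omega\ge0$,

$$\Delta^2-\frac{\phi(\omega)}{3\varepsilon-\Delta}\le\big[\Delta^2-(\omega-\varepsilon)^2\big]_+ ,$$

where $[\,\cdot\,]_+$ denotes the positive part. For $\omega\ge\varepsilon-\Delta$ this holds because $\omega+2\varepsilon\ge3\varepsilon-\Delta$. For smaller $\omega$ the left side is negative, because $\phi$ decreases on $[0,\varepsilon]$.

We multiply by $S$ and integrate. The right side has area $4\Delta^3/3$. If $\bar S$ is the average of $S$ with this parabolic weight, then

$$\bar S\ge\frac{3}{4\Delta}\left[S(q)-\frac{C}{\Delta^2(3\varepsilon-\Delta)}\right]. \tag{18}$$

Now choose $\Delta=2\sqrt{\varepsilon T}$. At fixed density and large $q$, the bracket is $2/3+O(k_F/q)$, so $\bar S\ge[1-O(k_F/q)]/2\Delta$. The mean of $S^2$ is at least $\bar S^2$, and Eq. (17) gives

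$$\overline{\frac{d\sigma}{do}}\ \ge\ \frac{20}{27}\,\frac{T_0}{T}\cdot\frac{\alpha^2r_e^2}{8}\left(\frac{k_F}{k}\right)^4\left[1-O\Big(\frac{k_F}{k}+\frac{k^2}{m^2}\Big)\right], \tag{19}$$

where $T_0=3k_F^2/10m$. The average is taken at fixed $q$ over the window $|\omega-\varepsilon|<\Delta$, which is centred on the matched detuning in the nonrelativistic limit. In particular, some detuning in this window achieves at least the value (19).

Comparison with Eq. (16) at $\beta=\pi/2$ shows that at least a fraction $20T_0/27T$ of the free-gas optimum survives. Neither the RPA nor the impulse approximation has been used. For potassium, the virial theorem and the standard correlation energy [14] give $T/T_0\approx1.3$, so this fraction exceeds one half.

## 6. Discussion, and prospects for observation

The table lists the leading-order cross sections, in cm²/sr, for the conduction electrons of potassium ($k_F=1.44$ keV). We take $\beta=\pi/2$ and normal polarizations. The vacuum value in this configuration is $(4/225\pi^2)\,\alpha^2r_e^2(k/m)^6$, as follows from the low-energy amplitudes in Ref. [10].

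| $k$ (keV) | Ref. [4] | Corrected, Eq. (10) | Matched, Eq. (16) | Vacuum |
|---|---|---|---|---|
| 10 | $4.2\times10^{-37}$ | $6.8\times10^{-36}$ | $2.3\times10^{-34}$ | $4.3\times10^{-43}$ |
| 20 | $6.6\times10^{-39}$ | $1.1\times10^{-37}$ | $1.4\times10^{-35}$ | $2.7\times10^{-41}$ |
| 40 | $1.0\times10^{-40}$ | $1.7\times10^{-39}$ | $8.9\times10^{-37}$ | $1.8\times10^{-39}$ |

Matching raises the energy at which the vacuum process takes over from about 40 keV to about 75 keV. For $k=20$ keV the required beams have energies 20.80 and 19.23 keV, with a tolerance of about 0.16 keV on their difference.

The mechanism is simple. One photon lifts an electron out of the Fermi sea by Compton scattering, and the other takes back the recoil and returns the electron to the same state. The amplitudes of all electrons add because the gas is unchanged. Fermi motion keeps the resonance finite and limits its duration to about $m/qk_F$, which is of order $10^{-17}$ s in this example.

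The following estimates of count rates are orders of magnitude only. Two short pulses of $N=10^{11}$ photons, overlapping on an area $A=1\ \mu{\rm m}^2$, give $N^2(d\sigma/do)/A\sim10^{-5}$ events per shot and steradian. The conduction electrons of a 10 μm foil Compton-scatter about $10^5$ photons per shot and steradian into the same energy range. Detecting spontaneous pairs would therefore be very difficult.

Stimulation by a third pulse along $k_1'$ is more promising. For transform-limited pulses of wavelength $\lambda$, it enhances the signal by about $N$ within the solid angle $\lambda^2/A$. This gives about $5\times10^{-3}$ photons per shot, roughly ten times the conduction-electron background in that solid angle.

Our results have three limitations. The upper bound (14) concerns the one-loop amplitude, and for the correlated gas we have only the lower bound (19). That bound retains the $A^2$ coupling alone, whose dominance we have established only for free electrons. Finally, a real target adds core electrons, phonons, absorption and radiation damage, none of which is included in the model.

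## Appendix: details of the loop calculation

### Reduction to forward scattering

We write $\hat a=\gamma^\mu a_\mu$. The electron propagator in the gas is

$$(\hat p+m)\left[\frac{i}{p^2-m^2+i0}-2\pi f(p)\,\delta(p^2-m^2)\right].$$

Expand the six square diagrams in powers of $f$. The term without $f$ is $M_{\rm vac}$. The linear terms are the 24 forward-scattering diagrams of an electron in the sea [5].

Two adjacent lines cannot both be on shell, since $p\cdot k_a\ne0$. The only other terms therefore have $f$ on two opposite lines. Assigning half of each such term to each of its two lines changes the propagator opposite to $p$ into

$$\frac{i}{D+i0}-\pi f(p+Q)\,\delta(D)=iG_p(Q).$$

Let $U$ be the electron spinor, with $\bar UU=2m$, and define

$$\psi_a=\frac{\hat p+\hat k_a+m}{2p\cdot k_a}\,\hat\epsilon_aU,\qquad \Phi_{ab}=\hat\epsilon_b\psi_a+\hat\epsilon_a\psi_b .$$

Grouping the diagrams by the pair that is absorbed first, we have

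$$M_{\rm loop}=-e^4\int_p\ \sum_{\rm channels}\ \sum_\pm N(\pm Q)\,G_p(\pm Q). \tag{A1}$$

Here $N(Q)$ is the spin sum of $\hat p+\hat Q+m$ between $\Phi_{ab}$ and the corresponding final-state factor for $cd$.

Under $\epsilon_a\to k_a$, the spinor $\Phi_{ab}$ becomes $(\hat p+\hat Q-m)\psi_b$, and the final-state factor behaves similarly. A gauge change thus alters each $N$ by a multiple of $D$. Since $DG_p=1$, the total change is the same as for ordinary tree diagrams, and vanishes by the Ward identity. We may therefore impose $\epsilon_a\cdot p=0$ separately for each $p$.

### Spin sums

By multilinearity it is enough to consider real polarizations. In the rest frame of $p$ we have $U=\sqrt{2m}\,(\zeta,0)^T$, with $\zeta$ a unit two-spinor, and $k_a=k_a^0(1,\mathbf n_a)$. In the chosen gauge $(\hat p+m)\hat\epsilon_aU=0$, so $k_a^0$ cancels from $\psi_a$. In the standard representation,

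$$\psi_a=-\frac1{\sqrt{2m}}\begin{pmatrix}i\boldsymbol\sigma\cdot\mathbf B_a\,\zeta\\ \boldsymbol\sigma\cdot\mathbf E_a\,\zeta\end{pmatrix},\qquad \Phi_{ab}=\frac1{\sqrt{2m}}\begin{pmatrix}2g\,\zeta\\(\boldsymbol\sigma\cdot\mathbf j-ih)\,\zeta\end{pmatrix}. \tag{A2}$$

These spinors are unchanged by $k_a\to-k_a$, so the final-state factor is $\bar\Phi_{cd}$. Let $(Q^0,\mathbf Q)$ be the components of $Q$ in this frame. Then

$$\gamma^0(\hat p+\hat Q+m)=\begin{pmatrix}2m+Q^0&-\boldsymbol\sigma\cdot\mathbf Q\\-\boldsymbol\sigma\cdot\mathbf Q&Q^0\end{pmatrix},$$

and the sum over $\zeta$ gives

$$mN=4gg'(2m+Q^0)-2g'\,\mathbf Q\cdot\mathbf j-2g\,\mathbf Q\cdot\mathbf j'+Q^0(\mathbf j\cdot\mathbf j'+hh').$$

The definitions imply $\mathbf n_a\cdot\mathbf j=\mathbf n_b\cdot\mathbf j=g+\tilde g$. Hence $\mathbf Q\cdot\mathbf j=Q^0(g+\tilde g)$. The same relation holds for the primed quantities, because $Q=-k_c-k_d$. Using $2mQ^0=D-Q^2$, we find

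$$N=8gg'+\frac{Q^0}{m}R=8w+\frac{D}{2m^2}R. \tag{A3}$$

In Eq. (A1) the last term contributes a multiple of $\sum_{\rm channels}R$. To see that this sum vanishes, put $\mathbf E=\sum_ac_a\mathbf E_a$ and $\mathbf B=\sum_ac_a\mathbf B_a$ in Lagrange's identity

$$(\mathbf E\times\mathbf B)^2+(\mathbf E\cdot\mathbf B)^2-\mathbf E^2\mathbf B^2=0 .$$

The coefficient of $c_1c_2c_3c_4$ on the left is $2\sum_{\rm channels}R$. This proves Eq. (6).

### The screening vertex

The same cutting procedure applies to the loop with photons $a,b$ and one current vertex. We write this loop as $-e^3V^\mu_{ab}$. Its vacuum part vanishes by Furry's theorem.

When the current acts last, Eq. (A2) gives

$$\sum_\zeta\bar U\gamma^\mu(\hat p+\hat Q+m)\Phi_{ab}=4g(2p+Q)^\mu-2Q^0\tau^\mu ,$$

which multiplies $G_p(Q)$. When the current acts first, $Q$ is replaced by $-Q$. When it acts between the two photons, the contribution is

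$$\sum_\zeta(\bar\psi_b\gamma^\mu\psi_a+\bar\psi_a\gamma^\mu\psi_b)=\frac{2\tau^\mu}{m}.$$

Finally, $\mp2Q^0G_p(\pm Q)=[Q^2G_p(\pm Q)-1]/m$. The terms without $G_p$ cancel, and Eq. (8) follows.

### The line shape

Let $Q$ be spacelike, with $4k_F^2<|Q^2|\le m^2$. Then $q>2k_F$, so $f(p+Q)=0$. Take the $z$ axis along $\mathbf q$ and introduce

$$\nu=\frac\omega q,\qquad y=\frac{2m(p^0-m)}{k_F^2},\qquad \xi=\frac{p_z}{k_F}-\frac{\nu vy}{2}.$$

Note that $|\nu|<1$. In these variables, exactly,

$$D=2qk_F(x_+-\xi),\qquad \frac{d^3p}{p^0}=\frac{k_F^3}{2m}\,dy\,d\xi\,d\varphi .$$

Therefore

$$\int_pw\,G_p(Q)=\frac{k_F^2}{32\pi^2mq}\int\frac{H(\xi)\,d\xi}{x_+-\xi+i0},\qquad H(\xi)=\int_{y_-(\xi)}^{y_F}\bar w\,dy , \tag{A4}$$

where $\bar w$ is the azimuthal average of $w$, and $H=0$ if $y_->y_F$. The upper limit is $y_F=1+O(v^2)$. The lower limit is fixed by the vanishing of

$$\frac{p_\perp^2}{k_F^2}=y+\frac{v^2y^2}{4}-\Big(\xi+\frac{\nu vy}{2}\Big)^2 .$$

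Thus $y_-=\xi^2+O(v)$, with a bounded derivative, uniformly in $\nu$.

The unit vectors $\mathbf E_a$ and $\mathbf B_a$ are obtained from their laboratory values by a boost and a normalization. They are smooth functions of $\mathbf p/m$, uniformly in the photon directions, and do not depend on the photon frequencies. It follows that $\bar w$ is a smooth function of $p_z$ and $p_\perp^2$, and hence of $\xi$ and $y$. It equals $w_0+O(v)$ and has bounded first derivatives.

The difference $H-w_0[1-\xi^2]_+$ is consequently $O(v)$, is supported in $|\xi|\le2$, and has a uniformly bounded Lipschitz constant. Its delta-function contribution to Eq. (A4) is $O(v)$. In the principal value, the region $|x_+-\xi|<v$ gives $O(v)$ by the Lipschitz bound, and the remainder gives $O(v\ln(1/v))$. Adding the term with $-Q$ yields Eq. (11).

### The bound on $z$

Direct integration gives

$$z(x)=2x+(1-x^2)\ln\left|\frac{1+x}{1-x}\right|-i\pi[1-x^2]_+ .$$

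Since $|z|$ is even, we take $x\ge0$. For $x\ge1$, Eq. (12) expands in odd powers of $1/x$ with positive coefficients. Hence $0<xz(x)\le z(1)=2$.

For $x\le1$,

$$0\le\mathrm{Re}\,z=4x-\sum_{l\ge1}\frac{4x^{2l+1}}{4l^2-1}\le4x\Big(1-\frac{x^2}{3}\Big),$$

and therefore

$$\pi^2-|z|^2\ge x^2\Big[\pi^2(2-x^2)-16\Big(1-\frac{x^2}{3}\Big)^2\Big].$$

The bracket is concave in $x^2$. Its endpoint values are $2\pi^2-16>0$ and $\pi^2-64/9>0$, so it is positive throughout. This proves Eq. (13) and shows that $|z|=\pi$ only at $x=0$.
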